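\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{index}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{quest}[thm]{\bf Question}
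\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}

\title{Syzygies of tangent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogues for tangent varieties of the syzygy theorems of Green and of Ein and Lazarsfeld. Let a smooth complex $n$-fold be embedded by $\omega\otimes A^m\otimes B$, with $A$ very ample and $B$ nef. Its tangent variety has property $N_{3,p}$ for $m\geq n+4+p$, and this is optimal for all $n,p\geq 1$; see Theorem \ref{main}. The minimal generators of its ideal are found in Theorem \ref{gens}. The tangent developable of a curve of genus $g\geq 1$ has property $N_p$ in degree $\geq\max\{5g+3p+2,11g-7\}$, and for elliptic curves this gives the exact Green-Lazarsfeld index; see Theorems \ref{curves} and \ref{elliptic}.
\end{abstract}

\maketitle

\section{Introduction}

The tangent variety $T$ of a smooth projective variety $X$ is the union of its embedded tangent spaces. By theorems of Green \cite{G} and of Ein and Lazarsfeld \cite{EL}, the first syzygies of $X$ are as simple as possible once the embedding is positive enough, in an explicit sense. Results of the same kind hold for secant varieties \cite{ENP,CLPS,CP,La}. We address the corresponding problem for $T$.

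To our knowledge it has been open outside the following cases. Equations of tangent varieties of certain homogeneous spaces were studied by Landsberg and Weyman \cite{LW}, and determined for Segre-Veronese varieties by Oeding and Raicu \cite{OR}. For the rational normal curve of degree $d$, Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW} proved that $T$ has property $N_p$ if $d\geq 2p+3$, which implies Green's conjecture for general curves. For a curve of genus $g$, Park \cite{P} proved that $T$ is arithmetically normal in degree $\geq 4g+3$; this is the case $p=0$.

In Section \ref{Notation} we describe the ideal of $X$ in the coordinate ring of $T$, and filter the associated sheaves of Koszul cycles by direct summands of tensor products.

Section \ref{Bounds} deals with the embedding of an $n$-fold by $L=\omega\otimes A^m\otimes B$, where $A$ is very ample and $B$ is nef. We show in \ref{main} that if
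$$m\geq n+4+p,$$
then $T$ is arithmetically normal and the $i$-th syzygies of its coordinate ring have degree $\leq i+2$ for $i\leq p$. For no $n,p\geq 1$ can the bound be lowered, see \ref{sharp}.

In Section \ref{Generators} we prove that for $m\geq n+6$ the space of minimal cubic generators of the ideal of $T$ is $H^0(S_{(2,2)}\Omega\otimes L^3)$, see \ref{gens}. In particular quadrics suffice only for $n=1$, so that in higher dimension $i+2$ cannot be replaced by $i+1$.

Section \ref{Curves} treats curves. We prove in \ref{curves} that $T$ has property $N_p$ if $g\geq1$ and
$$\deg L\geq \max\{5g+3p+2,\ 11g-7\}.$$
In view of \cite{AFPRW} and \cite{P} one might expect the bound $4g+2p+3$. That bound is false: for an elliptic curve of degree $d\geq7$, property $N_p$ holds if and only if $d\geq 3p+7$, see \ref{elliptic}. The reason is given by \ref{derham}, which extends the theorem of \cite{AFPRW} to every genus: if $p\geq 3g$ and $\deg L\geq 3g+2p+3$, then all $p$-th syzygies of degree $p+2$ come from the first de Rham cohomology of the curve. For $g\geq 2$ we do not determine the optimal bound; see Question \ref{q1}.

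\section{Notation and basic constructions}
\label{Notation}

Throughout, $X$ is a smooth connected complex projective variety of dimension $n\geq1$, with cotangent bundle $\Omega$ and canonical bundle $\omega$. Let $L$ be a very ample line bundle, $V=H^0(L)$, $S=\Sym V$ and $R_X=\bigoplus_{t\geq0}H^0(L^t)$. Projective spaces parametrize one-dimensional quotients. We write $T\subset\PP(V)$ for the tangent variety with its reduced structure, $I\subset S$ for its ideal, and $R=S/I$. For a graded $S$-module $E$ set
$$K_{i,q}(E)=\Tor_i^S(E,\CC)_{i+q}.$$
This is the homology of the Koszul complex at $\Wedge^iV\otimes E_q$.

We call $T$ \emph{arithmetically normal} if $R_t=H^0(\OO_T(t))$ for all $t\geq0$; it is not required that $T$ be normal. An arithmetically normal $T$ has \emph{property $N_p$} if $K_{i,q}(R)=0$ for $i\leq p$ and $q\geq 2$, and \emph{property $N_{3,p}$} if this holds for $i\leq p$ and $q\geq3$. The \emph{Green-Lazarsfeld index} $\ind(T)$ is the largest $p$ for which $N_p$ holds.

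Let $\cI$ be the ideal of the diagonal $\Delta\subset X\times X$, and put
$$M_k=p_{1*}(\cI^k\otimes p_2^*L),\qquad M_0=V\otimes\OO_X.$$
If $L$ generates $k$-jets at every point, then we have exact sequences of vector bundles
\begin{equation}\label{jets}
0\to M_{j+1}\to M_j\to S^j\Omega\otimes L\to 0\qquad (0\leq j\leq k).
\end{equation}
We always assume that $L$ generates $2$-jets. Recall from \cite[Section 1]{EL} the inclusion
\begin{equation}\label{kernel}
K_{i,q}(R_X)\subset H^1(\Wedge^{i+1}M_1\otimes L^{q-1}).
\end{equation}
Let $\cI_{1i}$ be the ideal of $\{x_1=x_i\}$ in $X^j$. The sheaves $\OO/\cI^k$ are flat over the first factor. Therefore the product of the ideals $\cI_{1i}^{k_i}$ equals their intersection and their tensor product. If the higher direct images of the sheaves $\cI^{k_i}\otimes p_2^*L$ vanish, the K\"unneth formula gives, for every line bundle $L'$,
\begin{equation}\label{kunneth}
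H^*(M_{k_2}\otimes\cdots\otimes M_{k_j}\otimes L')=
H^*\bigl(X^j,\cI_{12}^{k_2}\cdots\cI_{1j}^{k_j}\otimes (L'\boxtimes L^{\boxtimes (j-1)})\bigr).
\end{equation}

Let $J=M_0/M_2$ be the bundle of $1$-jets. Then $T$ is the image of $\nu:\PP(J)\to\PP(V)$, and $R$ is the image of $S$ in $\bigoplus_t H^0(S^tJ)$. The subbundle $\Omega\otimes L\subset J$ generates an ideal of $\Sym J$, which defines a section $X\subset\PP(J)$. We denote the \emph{square} of this ideal by $\cF=\bigoplus_{t\geq2}\cF_t$ and consider the $S$-module
$$\Gamma=\bigoplus_{t\geq 2} H^0(\cF_t).$$
The bundle $\cF_t$ has a filtration with quotients $S^k\Omega\otimes L^t$ for $2\leq k\leq t$.

Choose local coordinates and trivialize $L$. A point of $J^*$ over $x$ is a functional $s\mapsto \alpha s(x)+\partial_vs(x)$, with $\alpha\in\CC$ and $v$ a tangent vector. View a tensor $F\in V^{\otimes t}$ as a section of $L^{\boxtimes t}$, and let $\partial_{v,i}$ denote differentiation in the $i$-th argument. At the given point the class of $F$ in $S_t$ has the value
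\begin{equation}\label{value}
(\alpha+\partial_{v,1})\cdots(\alpha+\partial_{v,t})F\,(x,\dots,x).
\end{equation}
The subsheaf $\cF_t$ consists of the forms in $(\alpha,v)$ of order $\geq 2$ in $v$.

\begin{lem}\label{gauss}
\begin{itemize}
\item[(a)] The image in $R$ of the ideal of $X$ is contained in $\Gamma$.
\item[(b)] A section $z\in H^0(M_1\otimes L)\subset V\otimes V$ has image $\partial_{v,1}\partial_{v,2}z|_\Delta$ in $\Gamma_2=H^0(S^2\Omega\otimes L^2)$. On $H^0(M_2\otimes L)$ this is a nonzero multiple of the map induced by (\ref{jets}).
\end{itemize}
\end{lem}

\begin{proof}
The terms of (\ref{value}) of order $0$ and $1$ in $v$ are multiples of the function $F(x,\dots,x)$ and of its derivative. This gives (a) and the first part of (b). If $z$ has leading form $Q(x_2-x_1)$ with $Q$ quadratic, then $\partial_{v,1}\partial_{v,2}z|_\Delta=-2Q(v)$.
\end{proof}

Let $\cZ_{j,t}\subset\Wedge^jV\otimes\cF_t$ be the sheaf of Koszul cycles, and set
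$$\cG_{j,t}=\Wedge^j\bigl(M_2\oplus(\Omega\otimes L)\oplus L\bigr)\otimes\bigoplus_{k=2}^t S^k\Omega\otimes L^t.$$

\begin{lem}\label{cycles}
\begin{itemize}
\item[(a)] The sheaf $\cZ_{j,t}$ has a filtration whose quotients are direct summands of $\cG_{j,t}$.
\item[(b)] If $q\geq3$ and $H^1(\cG_{i+1,q-1})=0$, then $K_{i,q}(\Gamma)=0$.
\end{itemize}
\end{lem}

\begin{proof}
The flag $M_2\subset M_1\subset M_0$ defines a principal bundle for a parabolic subgroup $P\subset\GL(V)$. The bundles $\Wedge^jV\otimes\cF_t$ and the Koszul differentials are associated with $P$-modules and $P$-linear maps. So $\cZ_{j,t}$ is associated with a submodule. The bundle $\cG_{j,t}$ is associated with the semisimplification of the ambient module, since representations of the Levi quotient are completely reducible. A composition series of the submodule gives (a).

Locally on $X$ we can choose a basis $z_0,\dots,z_r$ of $M_0$ such that $\cF$ is the ideal $(z_1,\dots,z_n)^2$ of $\OO_X[z_0,\dots,z_n]$, with the other variables acting as zero. This module has a linear resolution. So for $q\geq3$ the sequence
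$$0\to\cZ_{i+1,q-1}\to\Wedge^{i+1}V\otimes\cF_{q-1}\to\cZ_{i,q}\to0$$
is exact. Hence $K_{i,q}(\Gamma)\subset H^1(\cZ_{i+1,q-1})$, and (b) follows from (a).
\end{proof}

\begin{prop}\label{basic}
Assume that $H^1(M_3\otimes L)=0$, and that $H^1(M_1\otimes L^{t-1})$ and $H^1(\cG_{1,t})$ vanish for all $t\geq2$. Then $T$ is arithmetically normal and there is an exact sequence
\begin{equation}\label{ses}
0\to\Gamma\to R\to R_X\to0.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{kernel}) the map $R\to R_X$ is onto. By \ref{gauss} and (\ref{jets}) its kernel lies in $\Gamma$ and contains $\Gamma_2$. By \ref{cycles}(b) with $i=0$, the module $\Gamma$ is generated in degree $2$. This proves (\ref{ses}).

For $t\geq0$ we have $\Gamma_t=H^0(\nu_*\cI_{X/\PP(J)}^2(t))$. Thus both outer terms of (\ref{ses}) agree in degrees $\geq0$ with the sections of their sheaves, and then so does $R$.
\end{proof}

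\section{Bounds for the degrees of the syzygies}
\label{Bounds}

By \ref{cycles} we have to control tensor products. For modules over a polynomial ring, Koszul cycles are bounded in \cite[2.4, 3.5]{BCR} by combining a splitting in characteristic $0$ with the subadditivity of regularity. On $X$ the ordinary regularity is not subadditive in general. We set up a substitute, which formalizes the argument of Ein and Lazarsfeld for $M_1$ in \cite{EL} and extends it to all $M_k$.
\medskip

\noindent{\bf Conventions:} In this section and the next, $A$ is very ample, $B$ is nef, and
$$L_d=\omega\otimes A^{n+1+d}\otimes B\qquad(d\in\mathbb{Z}).$$
We let $N$ be the normal bundle of $X$ in $\PP(H^0(A))$, of rank $c\geq0$, and put
$$G=N\otimes A^{-1},\qquad W=\ker(H^0(A)\otimes\OO_X\to A).$$
Then $G$ is globally generated, $\det G=\omega\otimes A^{n+1}$, and there is an exact sequence
\begin{equation}\label{conormal}
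0\to G^*\to W\to\Omega\otimes A\to0.
\end{equation}
\medskip

We use the following form of the Le Potier-Sommese theorem \cite[Proposition 1.7]{EL}. If $G$ is globally generated of rank $c$ and $H$ is an ample line bundle, then
\begin{equation}\label{lps}
H^i(\omega\otimes\Wedge^{c-q_1}G\otimes\cdots\otimes\Wedge^{c-q_s}G\otimes H)=0
\quad\mbox{for } i>q_1+\dots+q_s.
\end{equation}

For $r\in\mathbb{Z}$ let $\cD(r)$ be the smallest class of objects of the bounded derived category of $X$ that is closed under extensions and direct summands and contains all objects
\begin{equation}\label{generator}
\Wedge^{c-q_1}G\otimes\cdots\otimes\Wedge^{c-q_s}G\otimes P\otimes A^{-r-w}[w].
\end{equation}
Here $s\geq0$, $0\leq q_i\leq c$, $w\geq q_1+\dots+q_s$, and $P$ is a nef line bundle. Note that a sheaf belongs to $\cD(r)$ if it has a finite left resolution $F_\bullet$ with $F_i[i]\in\cD(r)$ for all $i$.

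\begin{lem}\label{rules}
\begin{itemize}
\item[(a)] $\cD(r)\subset\cD(r+1)$ and $\cD(r)[1]\subset\cD(r-1)$.
\item[(b)] $\cD(r)\otimes\cD(r')\subset\cD(r+r')$.
\item[(c)] If $E\in\cD(r)$, $i\geq1$ and $r\leq d+i$, then $H^i(E\otimes L_d)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Each statement passes to extensions and direct summands, so we only consider the objects (\ref{generator}). For these (a) and (b) are clear. In (c) we have to compute $H^{i+w}$ of a vector bundle, so we may assume $i+w\leq n$. Then
$$n+1+d-r-w\geq 1+i+d-r\geq1,$$
and (\ref{lps}) applies with $H=A^{n+1+d-r-w}\otimes B\otimes P$.
\end{proof}

In particular, if a vector bundle lies in $\cD(r)$, then its $j$-th exterior and symmetric powers lie in $\cD(jr)$.

\begin{lem}\label{examples}
One has:
\begin{itemize}
\item[(a)] $\Wedge^uW\in\cD(1)$ for $u\geq1$;
\item[(b)] $\Wedge^qG^*\otimes L_d[q]\in\cD(-d-q)$ for $q\geq0$;
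\item[(c)] $S^k\Omega\otimes L_d\in\cD(2k-d)$ for $k\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
The Koszul complex resolves $\Wedge^uW$ with $w$-th term $\Wedge^{u+1+w}H^0(A)\otimes A^{-1-w}$, whence (a). For (b) note that $\Wedge^qG^*\otimes L_d=\Wedge^{c-q}G\otimes B\otimes A^d$. By (\ref{conormal}), the bundle $S^k(\Omega\otimes A)\otimes L_d$ has a resolution with $q$-th term $\Wedge^qG^*\otimes L_d\otimes S^{k-q}W$. Shifted by $q$, this term lies in $\cD(k-d-2q)\subset\cD(k-d)$. Tensoring with $A^{-k}\in\cD(k)$ gives (c).
\end{proof}

\begin{prop}\label{Mk}
Let $k\geq1$ and $L=L_d$ with $d\geq k-1$. Then the higher direct images of $\cI^k\otimes p_2^*L$ vanish, $L$ generates $(k-1)$-jets, and $M_k\in\cD(k)$.
\end{prop}

\begin{proof}
Set $\cI^s=\OO$ for $s\leq0$ and $M(k,d)=Rp_{1*}(\cI^k\otimes p_2^*L_d)$. Objects of $\cD(k)$ have no cohomology sheaves in positive degrees. So it suffices to prove $M(k,d)\in\cD(k)$, which we do by induction on $k$.

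Since $A$ is very ample, $E=W\boxtimes A^{-1}$ maps onto $\cI$. Inside the Koszul complex of $E\to\OO$ consider the subcomplex $\cC$ with terms
$$\cC_u=\Wedge^uE\otimes\cI^{k-u}.$$
We claim that $H_q(\cC)=0$ for $q<k$ and $H_q(\cC)=\Delta_*\Wedge^qN^*$ for $q\geq k$.

Off the diagonal $\cC$ is exact. Near a point of $\Delta$ choose a basis of $E$ in which $n$ elements map to a regular sequence generating $\cI$ and the other $c$ map to zero. Then $\cC$ is the direct sum of the complexes $\Wedge^q\OO^c\otimes\cC'(k-q)[q]$, where $\cC'(s)_u=\Wedge^u\OO^n\otimes\cI^{s-u}$. For $s\leq0$ the complex $\cC'(s)$ resolves $\OO_\Delta$. For $s\geq0$ the quotient $\cC'(s)/\cC'(s+1)$ is the degree $s$ strand of the Koszul complex of $\Sym\Omega$. This strand is $\OO_\Delta$ for $s=0$ and is exact otherwise. Hence $\cC'(s)$ is exact for $s\geq1$. So $H_q(\cC)$ vanishes for $q<k$, and for $q\geq k$ it equals the homology of the whole Koszul complex. The latter is the $q$-th exterior power of $\ker(E|_\Delta\to\Omega)=N^*$, as claimed.

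Consequently $\cI^k=\cC_0$ is an iterated extension of the objects $\cC_u[u-1]$ with $u\geq1$ and of objects $\Delta_*\Wedge^qN^*[q]$. Therefore $M(k,d)$ is an iterated extension of objects
$$\Wedge^uW\otimes M(k-u,d-u)[u-1]\quad(u\geq1)\qquad\mbox{and}\qquad\Wedge^qN^*\otimes L_d[q].$$
Those of the second kind lie in $\cD(-d)\subset\cD(k)$ by \ref{examples}(b). For $u<k$ those of the first kind lie in $\cD(k)$ by induction, \ref{examples}(a) and \ref{rules}.

For $u\geq k$ they are direct sums of the objects $H^i(L_{d-u})\otimes\Wedge^uW[u-1-i]$. If $u\leq d+n$, then only $i=0$ occurs, by Kodaira vanishing. If $u>d+n$, then $u-1-i\geq d\geq0$. In both cases the shift is nonnegative, so these objects lie in $\cD(1)\subset\cD(k)$.
\end{proof}

Lacini \cite[Section 3]{La} proves vanishing theorems for tensor powers of $M_2$ in which each factor uses up $n+1$ copies of $A$. By \ref{Mk} two copies are enough. We can now prove:

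\begin{thm}\label{main}
Let $L=\omega\otimes A^m\otimes B$ with $m\geq n+4$. Then $T$ is arithmetically normal, and
$$K_{i,q}(R)=0\quad\mbox{whenever } q\geq3 \mbox{ and } (q-1)(m-n-3)>2i.$$
In particular, $T$ has property $N_{3,p}$ if $m\geq n+4+p$.
\end{thm}

\begin{proof}
We have $L=L_d$ with $d=m-n-1\geq3$. The bundle $L_0$ is $0$-regular, hence globally generated, so $L$ is very ample. By \ref{Mk} it generates $2$-jets, and $H^1(M_3\otimes L)=0$ by \ref{rules}(c).

By \ref{Mk} and \ref{examples}(c), the bundle $M_2\oplus(\Omega\otimes L)\oplus L$ lies in $\cD(2)$. Moreover $S^k\Omega\otimes L^{t-1}$ lies in $\cD(2t-(t-1)d)$ for $2\leq k\leq t$. Thus
$$\cG_{j,t}\otimes L^{-1}\in\cD(2j+2t-(t-1)d),$$
and \ref{rules}(c) gives
$$H^1(\cG_{j,t})=0\quad\mbox{if } 2j\leq t(d-2)+1.$$
In the same way $H^1(\Wedge^jM_1\otimes L^t)=0$ if $t\geq1$ and $j\leq td+1$.

For $j=1$ these are the remaining hypotheses of \ref{basic}. For $j=i+1$ and $t=q-1$ they show, by \ref{cycles}(b) and (\ref{kernel}), that $K_{i,q}(\Gamma)$ and $K_{i,q}(R_X)$ vanish in the stated range. Now use (\ref{ses}).
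\end{proof}

\begin{rem}\label{sharp}
For all $n,p\geq1$ the bound $n+4+p$ is optimal. Take $X=\PP(U)$, $A=\OO(1)$, $B=\OO$ and $m=n+3+p$, so that $L=\OO(d)$ with $d=p+2$. If $\dim U=2$, then $R$ is Gorenstein with $K_{d-2,3}(R)=\CC$, see \cite{AFPRW}. In general $R$ is the image of $\Sym(S^dU)$ in $\bigoplus_tS^{t(d-1)}U\otimes S^tU$, so $K_{p,3}(R)$ is a functor of $U$. Since $\CC^2$ is a direct summand of $U$, we get $K_{p,3}(R)\neq0$ for every $n$.
\end{rem}

\section{Generating the ideal}
\label{Generators}

By \ref{main} the ideal $I$ is generated by quadrics and cubics if $m\geq n+5$. To find out which cubics are needed, we identify $S_t$ with the space of symmetric sections of $L^{\boxtimes t}$.

Let $\mathfrak d=\cI_{12}+\cI_{13}$ be the ideal of the small diagonal of $X^3$. Then $\mathfrak d^k/\mathfrak d^{k+1}=S^k(\Omega\otimes\rho)$, where $\rho$ is the two-dimensional irreducible representation of the symmetric group $\mathfrak S_3$. By Cauchy's formula this is $\bigoplus_\lambda S_\lambda\Omega\otimes S_\lambda\rho$. Its invariant parts for $k=1,2,3,4$ are
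\begin{equation}\label{inv}
0,\qquad S^2\Omega,\qquad S^3\Omega,\qquad S^4\Omega\oplus S_{(2,2)}\Omega.
\end{equation}

\begin{lem}\label{order}
For $t=2,3$, the space $I_t$ consists of the symmetric sections that vanish to order $\geq4$ along the small diagonal of $X^t$.
\end{lem}

\begin{proof}
Such sections lie in $I_t$ by (\ref{value}). Conversely, let $F$ be symmetric of order exactly $k\leq3$. If $k=0$, then $F$ does not vanish on $X$. If $t=2$, then $k$ is even, and the case $k=2$ follows from \ref{gauss}(b).

If $t=3$ and $k>0$, then (\ref{inv}) shows that $k\in\{2,3\}$ and that the leading form of $F$ is $\sum_iQ(x_i-\bar x)$. Here $\bar x$ is the barycenter and $Q\neq0$ has degree $k$. On the diagonal $\partial_{v,1}\cdots\partial_{v,k}F$ equals $-\frac23Q(v)$ for $k=2$ and $\frac43Q(v)$ for $k=3$. So (\ref{value}) does not vanish.
\end{proof}

Taking terms of order $4$, we obtain a map
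$$(\ell,\kappa):I_3\to H^0(S^4\Omega\otimes L^3)\oplus H^0(S_{(2,2)}\Omega\otimes L^3).$$
For $X=\PP^n$ the minimal generators were found in \cite{OR}. In general we have:

\begin{thm}\label{gens}
Let $L=\omega\otimes A^m\otimes B$ with $m\geq n+6$. Then $I$ is generated in degrees $2$ and $3$, and $\kappa$ induces an isomorphism
$$I_3/VI_2\cong H^0(S_{(2,2)}\Omega\otimes L^3).$$
In particular, $I$ is generated by quadrics if and only if $n=1$.
\end{thm}

\begin{proof}
Here $L=L_d$ with $d\geq5$. By \ref{examples} and \ref{Mk}, each of the bundles
$$M_5,\quad M_1\otimes S^4\Omega\otimes L,\quad M_3\otimes M_3,\quad M_3\otimes M_2,\quad S^2\Omega\otimes L\otimes M_3$$
lies in $\cD(6)$. By \ref{rules}(c), none of them has $H^1$ after tensoring with $L$.

Let $z\in I_2$ have term of order four $Q\in H^0(S^4\Omega\otimes L^2)$, and let $s\in V$. The term of order four of $sz$ is $\frac13s\sum_{i<j}Q(x_i-x_j)$. Hence $\kappa(sz)=0$, and $\ell(sz)$ is a fixed nonzero multiple of $sQ$. Every $Q$ occurs: by the first vanishing it lifts to $H^0(M_4\otimes L)$, and we can symmetrize the lift. By the second vanishing the products $sQ$ span $H^0(S^4\Omega\otimes L^3)$. So $\ell$ is already surjective on $VI_2$.

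Now let $F\in I_3$ with $\kappa(F)=0$. Modulo $VI_2$ we may assume $\ell(F)=0$. Then $F$ is a section of
$$\mathfrak d^5\otimes L^{\boxtimes3}\subset(\cI_{12}^3+\cI_{13}^3)\otimes L^{\boxtimes3}.$$
By (\ref{kunneth}) and the third vanishing, $(\cI_{12}^3\cap\cI_{13}^3)\otimes L^{\boxtimes3}$ has no $H^1$. Therefore $F=F_2+F_3$ with $F_i\in H^0(\cI_{1i}^3\otimes L^{\boxtimes3})$. A symmetric section on $X^2$ of order $\geq3$ has order $\geq4$, so the symmetrization of $F_i$ lies in $VI_2$. Thus $F\in VI_2$, and $\ker\kappa=VI_2$.

By the last two vanishings the map
$$H^0(\cI_{12}^2\cI_{13}^2\otimes L^{\boxtimes3})=H^0(M_2\otimes M_2\otimes L)\to H^0(S^2\Omega\otimes S^2\Omega\otimes L^3)$$
is onto. The subbundle $S^2\Omega\otimes S^2\Omega$ of $\mathfrak d^4/\mathfrak d^5$ contains the summand $S_{(2,2)}\Omega\otimes(\det\rho)^2$, on which $\mathfrak S_3$ acts trivially. Lifting and symmetrizing, we see that $\kappa$ is onto.

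Finally, $S_{(2,2)}\Omega\otimes L^2$ is a direct summand of $(S^2\Omega\otimes L)^{\otimes2}\in\cD(0)$. By \ref{rules}(c) the bundle $S_{(2,2)}\Omega\otimes L^3$ is $0$-regular with respect to $A$, hence globally generated. It is zero exactly when $n=1$.
\end{proof}

\section{Green-Lazarsfeld index of tangent developables}
\label{Curves}

In this section $X=C$ is a curve of genus $g$ and $d=\deg L$. On a power of $C$ let $f_\alpha$ be the numerical class of a fiber of the $\alpha$-th projection, and let $\Delta_{\alpha\beta}$ be the diagonals. For $c_\alpha\in\QQ$ with sum $c$ put
\begin{equation}\label{theta}
\Theta(c_1,c_2,\dots)=\sum_\alpha c_\alpha\bigl((g-1)c_\alpha+c\bigr)f_\alpha-\sum_{\alpha<\beta}c_\alpha c_\beta\Delta_{\alpha\beta}.
\end{equation}
For integers $c_\alpha$ this is the pullback of the theta divisor under the map $(x_\alpha)\mapsto\sum c_\alpha x_\alpha$ to the Jacobian (it is numerically zero for $g=0$). By homogeneity it is nef for all $c_\alpha\in\QQ$.

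\begin{lem}\label{easy}
Let $p\geq0$ and $d\geq\max\{5g+2,\,3g+p+3\}$. Then the conclusions of \ref{basic} hold, and
$$H^1(\Wedge^{p+1}M_1\otimes L)=0,\qquad K_{p,q}(R)=0\quad\mbox{for } q\geq3.$$
\end{lem}

\begin{proof}
For $g=0$ this is contained in \ref{main} and its proof. Let $g\geq1$. The class of $L\boxtimes L(-3\Delta)$ is the sum of the canonical class, $3\Theta(1,1)$ and an ample class. Hence $H^1(M_3\otimes L)=0$.

Let $k\leq2$ and $a\leq p+1$. By (\ref{kunneth}), the group $H^1(\Wedge^aM_k\otimes L')$ is the alternating part of $H^1$ of $L'\boxtimes L^{\boxtimes a}(-k\sum\Delta_{1i})$. Alternating local sections vanish on $\Delta_{ij}$ for $2\leq i<j$, so we may subtract these diagonals too. Comparison with $\Theta(k,1,\dots,1)$ and Kodaira vanishing show that the group is zero if
$$d>3g-3+k+a\qquad\mbox{and}\qquad\deg L'>2g-2+k^2g+ka.$$
These inequalities hold for $k=1$ when $\deg L'\geq d$, and for $k=2$ when $\deg L'\geq2d$. For $j\leq p+1$ the bundle $\cG_{j,t}$ is a direct sum of bundles of the second type. Now apply \ref{basic}, \ref{cycles}(b) and (\ref{kernel}).
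\end{proof}

It remains to study $K_{p,2}(R)$. Following the method of Voisin \cite{V}, see also \cite{EL2}, we pass to a symmetric product. Put $k=p+2$ and let $Y=C_k$ be the $k$-th symmetric product. Let $\cU\cong C\times C_{k-1}$ be the universal divisor in $C\times Y$, and denote the projections by $\pi:C\times Y\to Y$ and $\sigma:\cU\to Y$. The local sections of $\cL=\det\sigma_*(L|_\cU)$ are the alternating local sections of $L^{\boxtimes k}$. So $H^0(\cL)=\Wedge^kV$, and $\cL$ has no higher cohomology when $L$ is nonspecial.

Differentiation along $C$ gives a short exact sequence of $\OO_Y$-linear two-term complexes
\begin{equation}\label{dr}
0\to[\OO(-2\cU)\to\omega(-\cU)]\to[\OO\to\omega]\to[\OO_{2\cU}\to\omega|_\cU]\to0.
\end{equation}
The map $\pi_*\OO_{2\cU}\to\pi_*\omega|_\cU$ is onto, as one sees on each fiber by integrating. Its kernel $\widetilde\cK$ is a vector bundle of rank $k$ containing the constants. Set $\cK=\widetilde\cK/\OO_Y$ and $H=H^1(C,\CC)$, and let $\cH$ be the first higher direct image of the left complex in (\ref{dr}). The long exact sequence gives
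\begin{equation}\label{ext}
0\to\cK\to\cH\to H\otimes\OO_Y\to0.
\end{equation}
So $\cK$ and $\cH$ are vector bundles of ranks $k-1$ and $k-1+2g$. It also shows that the second direct image of the left complex is $\OO_Y$. Hence, for $k\geq2g-1$, there is an exact sequence of vector bundles
\begin{equation}\label{four}
0\to\cH\to R^1\pi_*\OO(-2\cU)\to R^1\pi_*\omega(-\cU)\to\OO_Y\to0.
\end{equation}
The map $\OO(-\cU)|_\cU\to\omega|_\cU$ is injective with cokernel $\Omega_\sigma$. This yields one more exact sequence,
\begin{equation}\label{reldiff}
0\to\widetilde\cK\to\sigma_*\OO_\cU\xrightarrow{\ d_\sigma\ }\sigma_*\Omega_\sigma\to0.
\end{equation}
The bundle $\det\sigma_*\OO_\cU$ pulls back to $-\sum\Delta_{ij}$ on $C^k$. The sheaf $\sigma_*\Omega_\sigma$ has length one along the discriminant, which pulls back to $2\sum\Delta_{ij}$. Thus $\det\cH=\det\cK$ pulls back to $-3\sum\Delta_{ij}$.

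\begin{prop}\label{identify}
Under the hypotheses of \ref{easy} one has $K_{p,2}(R)\cong H^1(Y,\cK\otimes\cL)$.
\end{prop}

\begin{proof}
Since $\cF_t=\omega^2\otimes L^2\otimes S^{t-2}J$, we have $\cZ_{p,2}=\Wedge^pM_2\otimes\omega^2\otimes L^2$. Also $K_{p,2}(R_X)=0$ by \ref{easy} and (\ref{kernel}). By (\ref{ses}), $K_{p,2}(R)$ is therefore the cokernel of the connecting map on cycles,
$$\delta:H^0(\Wedge^{p+1}M_1\otimes L)\to K_{p,2}(\Gamma)=H^0(\Wedge^pM_2\otimes\omega^2\otimes L^2).$$
By \ref{gauss}(b), it sends $z(x_1,\dots,x_k)$ to $\partial_1\partial_2z|_{x_1=x_2}$, up to a nonzero constant.

The direct image of $\sigma^*\cL$ on $C$ is $\Wedge^{p+1}M_1\otimes L$, and its higher direct images vanish. The sheaf $\Omega_\sigma$ is the pullback of $\omega$ to the ramification divisor $C\times C_p=\{(x,2x+D)\}$. On this divisor $\cL$ has fibers $\det(L|_{2x})\otimes\det(L(-2x)|_D)$. So the direct image of $\Omega_\sigma\otimes\sigma^*\cL$ on $C$ is $\Wedge^pM_2\otimes\omega^2\otimes L^2$. Thus $\delta$ and $H^0(d_\sigma\otimes\cL)$ have the same source and target.

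Locally write $z=h\prod_{i<j}(x_i-x_j)$. On $\{x_1=x_2\}$ we have $d_\sigma h=(\partial_1-\partial_2)h\,dx_1$ and
$$\partial_1\partial_2z=-(\partial_1-\partial_2)h\cdot\prod_{j\geq3}(x_1-x_j)^2\prod_{3\leq i<j}(x_i-x_j).$$
So the two maps agree up to a nonzero constant. Since $H^1(\sigma^*\cL)=0$ by \ref{easy}, the sequence (\ref{reldiff}) gives $\coker\delta=H^1(\widetilde\cK\otimes\cL)$. This equals $H^1(\cK\otimes\cL)$, because $\cL$ has no higher cohomology.
\end{proof}

For $g=0$, the group in \ref{identify} is a graded piece of the Koszul module studied in \cite{AFPRW} by means of Bott's theorem. Our substitute in arbitrary genus is the next result.

\begin{prop}\label{key}
Set $\cL'=\cL\otimes\det\cH$. Assume that $k\geq2g-1$, that $0\leq s\leq2k-g$, and that
$$d+\max\{s-1,0\}\geq5g+3k-4.$$
Then $H^i(\Wedge^s\cH^*\otimes\cL')=0$ for all $i>0$.
\end{prop}

\begin{proof}
Put $\cE_1=\pi_*\OO(\cU)$ and $\cE_2=\pi_*\omega(2\cU)$. The dual of (\ref{four}) is
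$$0\to\OO_Y\to\cE_1\to\cE_2\to\cH^*\to0.$$
So $\Wedge^s\cH^*$ has a left resolution with $a$-th term $S^a(\cE_1/\OO_Y)\otimes\Wedge^{s-a}\cE_2$. Since $S^a(\cE_1/\OO_Y)=S^a\cE_1/S^{a-1}\cE_1$, it is enough to show
\begin{equation}\label{goal}
H^i(\cE_1^{\otimes a}\otimes\Wedge^b\cE_2\otimes\cL')=0\quad\mbox{for } i>a \mbox{ and } a+b\in\{s-1,s\}.
\end{equation}

Let $Z\subset C_b\times Y$ be the divisor of pairs with a common point. The bundle $\Wedge^b\cE_2$ is the direct image of $\omega_{C_b}(2Z)$, and $\cE_1^{\otimes a}$ is the direct image from $C^a\times Y$ of the product of the $a$ pullbacks of $\OO(\cU)$. In both cases the higher direct images vanish. So (\ref{goal}) concerns a line bundle on $C^a\times C_b\times Y$. By the Leray spectral sequence it suffices that this line bundle have no higher cohomology on the fibers over $C^a$.

On such a fiber it has the form $\omega_{C_b\times Y}\otimes\mathcal M$. Let
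$$\psi:C^b\times C^k\to C_b\times Y$$
be the quotient map, and call the coordinates $y_1,\dots,y_b,x_1,\dots,x_k$. Write $f_x,f_y$ and $\Delta_{xx},\Delta_{xy},\Delta_{yy}$ for the sums of the fibers and of the diagonals of the indicated types. Then
$$\psi^*\mathcal M\equiv(d+a-2g+2)f_x-3\Delta_{xx}+2\Delta_{xy}.$$
Let $\Delta_b\subset C_b$ be the discriminant, and set $D=\frac12Z+\frac38\Delta_b$. Thus $\psi^*D=\frac12\Delta_{xy}+\frac34\Delta_{yy}$. By the Kawamata-Viehweg theorem \cite[Theorem 2.70]{KM}, the following two claims complete the proof.
\medskip

\noindent{\bf Claim 1}: The class $\mathcal M-D$ is ample.
\medskip

Let $\Theta$ be the nef class (\ref{theta}) with $c_\alpha=1$ for the $x_i$ and $c_\alpha=-\frac12$ for the $y_j$. Then
$$\psi^*(\mathcal M-D)\equiv3\Theta+\bigl(d+a+\tfrac32b-5g-3k+5\bigr)f_x+\tfrac34(2k-b-g+1)f_y.$$
Both coefficients are positive by hypothesis.
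\medskip

\noindent{\bf Claim 2}: The pair $(C_b\times Y,D)$ is klt.
\medskip

The ramification divisor of $\psi$ is $\Delta_{xx}+\Delta_{yy}$. By \cite[Proposition 5.20]{KM} we must show that the log discrepancies of
$$\bigl(C^b\times C^k,\ \tfrac12\Delta_{xy}-\tfrac14\Delta_{yy}-\Delta_{xx}\bigr)$$
are positive. The Fulton-MacPherson space \cite{FM} is a log resolution. Its boundary divisors correspond to the diagonals along which $u$ of the $x_i$ and $v$ of the $y_j$ coincide, where $u+v\geq2$. Such a divisor has log discrepancy
$$u+v-1-\frac{uv}2+\frac14\binom v2+\binom u2=\frac12\Bigl(u-\frac v2\Bigr)^2+\frac u2+\frac{7v}8-1.$$
This is positive: for $v\geq1$ it is at least $\frac38$, and for $v=0$ it is at least $2$.
\end{proof}

We apply \ref{key} twice, first to small exterior powers and then to a large one.

\begin{thm}\label{curves}
Let $g\geq1$, $p\geq0$ and $d\geq\max\{5g+3p+2,\,11g-7\}$. Then $T$ has property $N_p$.
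\end{thm}

\begin{proof}
We may replace $p$ by $\max\{p,2g-3\}$. Then $k\geq2g-1$ and $d\geq5g+3k-4$, so \ref{key} applies to every $s\leq k-2$. Since $\cK$ has rank $k-1$, we have
$$\cK\otimes\cL=\Wedge^{k-2}\cK^*\otimes\cL'.$$
By the dual of (\ref{ext}), this bundle has a left resolution with terms $S^jH^*\otimes\Wedge^{k-2-j}\cH^*\otimes\cL'$. So it has no higher cohomology. From \ref{easy} and \ref{identify} we conclude that $T$ is arithmetically normal and that $K_{p,q}(R)=0$ for all $q\geq2$.

Let $t_i$ be the largest degree occurring in $\Tor_i^S(R,\CC)$. For $i<\codim T=d-g-2$ the dual of the minimal resolution of $R$ is exact at position $i$. Hence no basis element there maps to zero, and $t_i<t_{i+1}$. Since $p\leq\codim T$ and $t_p\leq p+1$, we obtain $t_i\leq i+1$ for all $i\leq p$.
\end{proof}

\begin{thm}\label{derham}
Let $p\geq3g$ and $d\geq3g+2p+3$. Then the connecting map of (\ref{ext}) gives a surjection
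$$\Wedge^{p+2}V\otimes H^1(C,\CC)\to K_{p,2}(R).$$
\end{thm}

\begin{proof}
Set $s=k-2+2g$. Then $\cH\otimes\cL=\Wedge^s\cH^*\otimes\cL'$. We have $k\geq 2g-1$, $s\leq2k-g$ and $d+s-1\geq5g+3k-4$. So $H^1(\cH\otimes\cL)=0$ by \ref{key}, and we conclude by \ref{identify}.
\end{proof}

For $g=0$ this is the characteristic $0$ case of the theorem of \cite{AFPRW} quoted in the introduction. For $g=1$ the contribution of $H^1(C,\CC)$ persists exactly up to the bound of \ref{curves}:

\begin{thm}\label{elliptic}
Let $C$ be an elliptic curve and $d\geq7$. Then $T$ has property $N_p$ if and only if $d\geq3p+7$. That is,
$$\ind(T)=\lfloor(d-7)/3\rfloor.$$
\end{thm}

\begin{proof}
Sufficiency is \ref{curves}. Let $p$ be minimal with $d\leq3p+6$, so that $k<d\leq3k$ and \ref{identify} applies. Suppose that $K_{p,2}(R)=0$. Then
\begin{equation}\label{onto}
H^0(\cH\otimes\cL)\to H\otimes H^0(\cL)
\end{equation}
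is onto. We restrict to a linear system $P=|D|\cong\PP^{k-1}$ in $Y$.

On $C\times P$ we have $\OO(\cU)=\OO(D)\boxtimes\OO(1)$. Put $e=d-k\leq2k$. The exact sequence
$$0\to\OO_P(-1)^e\to V\otimes\OO_P\to\sigma_*(L|_\cU)|_P\to0$$
shows that $\cL|_P=\OO(e)$. It also gives a resolution of $\cL|_P$ that starts with $\Wedge^kV\otimes\OO_P$ and whose $i$-th term is a sum of copies of $\OO(-i)$. So $H^0(\cL)\to H^0(\OO_P(e))$ is onto. From now on $\cH$ and $\cK$ denote the restrictions to $P$. By (\ref{onto}), the map
\begin{equation}\label{ontoP}
H^0(\cH(e))\to H\otimes H^0(\OO_P(e))
\end{equation}
is onto as well.

The sequence (\ref{four}) becomes
$$0\to\cH\to\OO(-2)^{2k}\to\mathcal W\to0,\qquad\mathcal W=\ker(\OO(-1)^k\to\OO).$$
In particular $\det\cK=\OO(-3k)$. We claim that
\begin{equation}\label{low}
H^{j-1}(\Wedge^j\cH)=0\qquad(1\leq j\leq k-1).
\end{equation}
Indeed, $\Wedge^j\cH$ has a right resolution whose $i$-th term is a sum of copies of $(S^i\mathcal W)(2i-2j)$. For $i<j$ this bundle is the kernel of a surjection between sums of negative line bundles. So it has no cohomology in degrees $\leq k-2$, and (\ref{low}) follows.

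From (\ref{ext}) we get the exact sequence
$$0\to\det\cK\to\Wedge^{k-1}\cH\to\Wedge^{k-2}\cH\otimes H\to\cdots\to\cH\otimes S^{k-2}H\to S^{k-1}H\otimes\OO\to0.$$
Its iterated connecting maps
$$\epsilon_t:S^{k-1}H\otimes H^0(\OO_P(t))\to H^{k-1}(\OO_P(t-3k))$$
commute with multiplication by forms on $P$. By (\ref{low}) the map $\epsilon_0$ is injective. Since $e\leq2k$, Serre duality shows that no nonzero element of $H^{k-1}(\OO(-3k))$ is annihilated by all forms of degree $e$. Hence $\epsilon_e\neq0$.

On the other hand, by (\ref{ontoP}) every element of the source of $\epsilon_e$ lifts to $H^0(\cH(e))\otimes S^{k-2}H$. So $\epsilon_e=0$, a contradiction.
\end{proof}

Thus no bound valid in all genera can have a coefficient of $p$ smaller than $3$. For $g\geq2$ and $p=0$, the bound of \cite{P} is better than that of \ref{curves}. The proof of \ref{elliptic} uses that the rank of $\cK$ equals $\dim|D|$, which is special to genus one.

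\begin{quest}\label{q1}
Let $g\geq2$. Is there a constant $c_g$ such that the map in \ref{derham} is zero whenever $d\geq2p+c_g$?
\end{quest}

\end{document}
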